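\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
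\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
Haution proved that the Segre class of the fixed locus of an involution is functorial modulo two. We extend this theorem to every finite $p$-group acting in characteristic $p$, and we determine exactly the finite groups for which a theorem of this kind holds. For the cyclic action on the $p$-th power of a variety, the resulting class passes to rational equivalence if and only if the base field is perfect. It then computes the motivic Steenrod operations.
\end{abstract}
\title{Wild actions on varieties and Rost's degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let $f\colon Y\to X$ be a proper morphism between equidimensional varieties over a field $k$, and assume that $f_*[Y]=\deg f\cdot[X]$ for some integer $\deg f$. Suppose that $G=\Zz/2$ acts compatibly on $Y$ and $X$. In terms of Segre classes, the main theorem of Haution's paper \cite[\S4.2]{Ha1} reads
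\begin{equation}\label{eq:haution}
(f^G)_*s(Y^G,Y)=\deg f\cdot s(X^G,X)\in\CH(X^G)/2.
\end{equation}
Rost's degree formula at the prime two is the case of the exchange involutions. The main point of \cite{Ha1} is that \eqref{eq:haution} holds in characteristic two.

For the group $\mu_p$, a class with similar properties was constructed by Rost \cite{Rost}; see also \cite{Boi}, and \cite{Ha2} in characteristic $p$. For $\mu_p^r$ one may use equivariant localisation \cite{EG2}. This method does not apply to a constant $p$-group in characteristic $p$: every nonzero representation has a nonzero fixed vector, so there is no Euler class to invert. Formula \eqref{eq:haution} itself fails for $\Zz/p$ when $p$ is odd. Indeed the translation $x\mapsto x+1$ of $\Pp^1$ has a fixed locus of length two, whereas $\Pp^1\to\Spec k$ has degree zero.

Later work in characteristic $p$ has provided criteria for the existence of fixed points \cite{Ha3}, bounds on the fixed loci of diagonalisable groups \cite{Ha4}, and motivic Steenrod operations \cite{Pri,AE,BH}. From these operations Primozic \cite{Pri} deduced the degree formula at every prime. But as far as we know, $\Zz/2$ has remained the only group for which \eqref{eq:haution} is available for arbitrary wild actions.

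We call \emph{fixed-locus class} a rule $Y\mapsto\Sc_Y\in\CH(Y^G)\otimes\Lambda$, where $\Lambda$ is an $\Fp$-algebra, which satisfies
\[
(f^G)_*\Sc_Y=\deg f\cdot\Sc_X,
\]
is compatible with open immersions, and vanishes on no linear representation.

\begin{theorem*}
In characteristic $p$, every group of order $p^r$ admits a fixed-locus class with coefficients in $\Fp(t_1,\dots,t_r)$. This class is compatible with products, and for $G=\Zz/2$ it gives back \eqref{eq:haution}.

Over an arbitrary field $k$, a finite group $G$ admits a fixed-locus class if and only if it is a $p$-group, and either $k$ has characteristic $p$ or $G$ is elementary abelian.
\end{theorem*}

Thus the wild case is the more favourable one: groups such as $\Zz/p^2$, or non-abelian $p$-groups, have a fixed-locus class only in characteristic $p$. The precise statements are Theorems \ref{th:main} and \ref{th:converse}, which also settle the case of finite group schemes over an algebraically closed field.

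The construction involves the choice of a chief series of $G$, and we do not claim that the class is independent of it. We also prove a variant requiring no choice, for the locus where the action is not free (Theorem \ref{th:trace}). It says that \eqref{eq:haution} holds modulo $p$ for every finite $p$-group in characteristic $p$, once the ideal of the fixed locus is replaced by the ideal generated by the traces.

In \cite{Ha1} the expectation is expressed that $\Sq(X)=s(X,X\times X)$ is, modulo two, the total homological Steenrod square of $[X]$. Whether $\Sq$ passes to rational equivalence in characteristic two is left open there. We show that both statements hold over every perfect field, and fail over every imperfect one. The same is true of their analogues at odd primes (Theorems \ref{th:rational} and \ref{th:unique}, Example \ref{ex:imperfect}). No resolution of singularities is used.

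The class $\Sc_Y$ is obtained by degenerating $Y$ to a weighted normal cone. This trades a normal subgroup $\Zz/p$ of $G$ for a direct factor $\mu_p$ without changing the fixed locus, so the process can be iterated. The difficulty is that $f$ does not induce a proper morphism of cones. We compactify this morphism, and use traces to show that the boundary contributes a multiple of $p$.

The idea of killing an error term by factoring it through a quotient comes from Haution's treatment of the residual scheme in \cite{Ha1}, a paper which builds on ideas of Rost. Behind our cone lies the classical degeneration of $\Zz/p$ to $\alpha_p$ \cite{TO}. Weighted blow-ups of linear actions of these two groups are studied in \cite{PRY}. The jet schemes of \S\ref{sect:df} and \S\ref{sect:steenrod} are in line with the suggestion, made in the introduction of \cite{AE}, that power operations in characteristic $p$ should come from norms along $\mu_p$.

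After fixing notation in \S\ref{sect:notation}, we define fixed-locus classes in \S\ref{sect:classes}, and recall the case of $\mu_p^r$. The cone and its compactification are the subject of \S\ref{sect:wild}. The main results are proved in \S\ref{sect:invariant}. We turn to powers of a variety in \S\ref{sect:df}, and to Steenrod operations in \S\ref{sect:steenrod}.

\section{Notation}\label{sect:notation}

\subsection{Varieties and cycles}
We fix a field $k$ and a prime number $p$. By a variety we mean a quasi-projective $k$-scheme, possibly reducible or non-reduced. We write $\Zo(X)$ for the group of cycles of $X$, and $\Ch(X)=\CH(X)/p$. These groups are identified with those of $X_{\mathrm{red}}$. We use the operations of \cite{Ful}. In particular $s(Z,Y)\in\CH(Z)$ is the Segre class of a closed subscheme $Z$ of $Y$. The top Chern class of a vector bundle $N$ is denoted by $e(N)$. The dimension of a point is that of its closure.

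\subsection{The degree of a morphism}
Following \cite{Ha1}, we say that $f\colon Y\to X$ \emph{has degree $n$} if $f_*[Y]=n[X]$ in $\Zo(X)$. When a variety $X$ is equipped with a regular function named $u$, we write $X_0$ for the closed subscheme $\{u=0\}$.

\begin{lemma}\label{lemm:special}
Let $f\colon Y\to X$ be a proper morphism between equidimensional varieties, and $u$ a function on $X$ which is a nonzerodivisor in $\Oc_X$ and in $\Oc_Y$. If $f$ has degree $n$ over $\{u\neq0\}$, then $Y_0\to X_0$ has degree $n$.
\end{lemma}
\begin{proof}
The open subschemes $\{u\ne0\}$ are dense, so $f$ has degree $n$. By \cite[Lemma 2.5]{Ha1}, the degree is preserved by restriction to an effective Cartier divisor whose inverse image is an effective Cartier divisor.
\end{proof}

\subsection{Group actions}
Finite groups are viewed as constant group schemes. Let $G$ be a finite group scheme over $k$, and $Y$ a $G$-variety. We denote by $Y^G$ the scheme-theoretic fixed locus. The variety $Y$ is covered by invariant affine open subschemes, and the quotient $Y/G$ is a variety. The morphism $Y\to Y/G$ is finite and surjective, and it is flat of rank $|G|$ when the action is free \cite[V, \S4, \S5]{SGA3}. Representations are finite-dimensional, and are viewed as $G$-varieties.

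\section{Fixed-locus classes}\label{sect:classes}

\subsection{The axioms}
\begin{definition}
Let $G$ be a finite group scheme, and $\Lambda$ a commutative $\Fp$-algebra. A \emph{fixed-locus class} for $G$ assigns to each equidimensional $G$-variety $Y$ an element $\Sc_Y\in\Ch(Y^G)\otimes\Lambda$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] If $f\colon Y\to X$ is a proper $G$-morphism having a degree, then $(f^G)_*\Sc_Y=\deg f\cdot\Sc_X$.
\item[(S2)] If $U$ is an invariant open subscheme of $Y$, then $\Sc_Y$ restricts to $\Sc_U$.
\item[(S3)] We have $\Sc_V\neq0$ for every representation $V$, including $V=0$.
\end{enumerate}
It is \emph{multiplicative} if moreover $\Sc_{Y\times Y'}=\Sc_Y\times\Sc_{Y'}$ for all $Y,Y'$, and $\Sc_Y=[Y]$ whenever $G$ acts trivially on $Y$.
\end{definition}

\begin{remark}
The modulus $p$ cannot be improved. If $P$ is a subgroup of index $p$ in $G$, then (S1) applied to $Y\times G/P\to Y$ forces $p\,\Sc_Y=0$, whatever the coefficients.
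\end{remark}

\subsection{The group \texorpdfstring{$\mu_p^r$}{mu}}\label{sect:mu}
The material of this subsection is standard, and follows \cite{EG2}. Let $\Gamma=\mu_p^r$. The equivariant Chow groups $\Ch^\Gamma(Y)$ of \cite{EG1} are computed on the varieties $(Y\times(\Aa^n-0)^r)/\Gamma$, for $n$ large. They are modules over $\Fp[t_1,\dots,t_r]$. We identify a character of $\Gamma$ with its first Chern class, which is a linear form in the $t_i$. Since $(\Aa^n-0)/\mu_p$ is the complement of the zero section of $\Oc(-p)$ over $\Pp^{n-1}$, we have $\Ch^\Gamma(Y)=\Ch(Y)[t_1,\dots,t_r]$ when the action is trivial.

Let $\Lambda_r$ be the ring obtained from $\Fp[t_1,\dots,t_r]$ by inverting the nonzero linear forms. Consider a $\Gamma$-equivariant bundle $N$ over a variety with trivial action. If the trivial character does not occur in $N$, then $e(N)$ acts invertibly after extending scalars to $\Lambda_r$, being a product of nonzero linear forms plus a nilpotent operator.

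\begin{proposition}\label{prop:loc}
For every $\Gamma$-variety $Y$, the embedding $i\colon Y^\Gamma\to Y$ induces an isomorphism
\[
i_*\colon\Ch(Y^\Gamma)\otimes\Lambda_r\to\Ch^\Gamma(Y)\otimes_{\Fp[t_1,\dots,t_r]}\Lambda_r.
\]
\end{proposition}
\begin{proof}
The variety $Y-Y^\Gamma$ is covered by finitely many invariant open subschemes $Y_j$, each carrying an invertible semi-invariant function of some weight $\chi_j\neq0$. Then $\chi_j$ kills the equivariant Chow group of every invariant subscheme of $Y_j$. By the localisation sequence, $\prod_j\chi_j$ kills $\Ch^\Gamma(Y-Y^\Gamma)$, and $i_*$ is surjective.

Embed $Y/\Gamma$ as a closed subscheme of a smooth variety $P_0$. Writing each eigensheaf of the direct image of $\Oc_Y$ as a quotient of a locally free sheaf on $P_0$, we embed $Y$ in a $\Gamma$-equivariant vector bundle $P$ over $P_0$. We have $Y^\Gamma=Y\cap P^\Gamma$, and the trivial character does not occur in the normal bundle $N$ of $P^\Gamma$ in $P$. The composite of $i_*$ with the refined Gysin map of $P^\Gamma\to P$ is $e(N)$. Hence $i_*$ is injective.
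\end{proof}

For an equidimensional $\Gamma$-variety $Y$, we set $\Sc_Y=(i_*)^{-1}[Y]$.

\begin{proposition}\label{prop:mu}
This is a multiplicative fixed-locus class for $\Gamma$. If $g\colon Y'\to Y$ is a smooth $\Gamma$-morphism of equidimensional varieties, and $N$ is the sum of the nontrivial eigenbundles of the relative tangent bundle along $Y'^\Gamma$, then
\begin{equation}\label{eq:smooth}
\Sc_{Y'}=e(N)^{-1}(g^\Gamma)^*\Sc_Y.
\end{equation}
\end{proposition}
\begin{proof}
Since $\Gamma$ is diagonalisable, the morphism $g^\Gamma$ is smooth, and $j\colon Y'^\Gamma\to g^{-1}(Y^\Gamma)$ is a regular embedding with normal bundle $N$. The classes $g^*\Sc_Y$ and $j_*\Sc_{Y'}$ on $g^{-1}(Y^\Gamma)$ both push forward to $[Y']$, so they coincide by Proposition \ref{prop:loc}. Applying $j^*$ gives \eqref{eq:smooth}, and (S3) follows by taking $Y=\Spec k$.

If $f$ has a degree, then the morphisms induced on the varieties $(Y\times(\Aa^n-0)^r)/\Gamma$ have the same degree, because faithfully flat pull-back is injective on cycles. This gives (S1). The other conditions follow from the compatibility of $i_*$ with restrictions and products.
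\end{proof}

\begin{lemma}\label{lemm:segre}
When $\Gamma=\mu_2$, the value of $\Sc_Y$ at $t_1=1$ is $s(Y^\Gamma,Y)$ modulo two.
\end{lemma}
\begin{proof}
Let $C$ be the normal cone of $Y^\Gamma$ in $Y$, on which $\mu_2$ acts by scalars. By the definition of the refined Gysin map used in Proposition \ref{prop:loc}, we have $\Sc_Y=\Sc_C$. The total space of $\Oc(-1)$ over $\Pp(C\oplus1)$ maps properly, with degree one, to the cone $C\oplus1$. By (S1) and \eqref{eq:smooth}, the class $t_1^{-1}\Sc_C$ is the push-forward of $(t_1-c_1(\Oc(1)))^{-1}[\Pp(C\oplus1)]$. At $t_1=1$ this is the definition of the Segre class.
\end{proof}

\section{Wild actions on varieties}\label{sect:wild}
In this section $k$ has characteristic $p$. We consider a finite group scheme $G$ with a normal subgroup $H$ isomorphic to $\Zz/p$ or $\alpha_p$, and we set
\[
G'=(G/H)\times\mu_p.
\]

\subsection{The weighted cone}\label{sect:cone}
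The group algebra of $H$, that is the dual of its coordinate ring, is $k[\delta]/\delta^p$. If $H=\Zz/p$, we take $\delta=\sigma-1$ for a generator $\sigma$ and set $\epsilon=1$; then $\delta^{p-1}=1+\sigma+\dots+\sigma^{p-1}$. If $H=\alpha_p$, then $\delta$ acts as a derivation, and we set $\sigma=1$ and $\epsilon=0$.

Let $Y=\Spec A$ be an affine $G$-variety. In both cases $\delta(ab)=a\,\delta b+\delta a\,\sigma b$ and $\sigma=1+\epsilon\delta$. Therefore
\begin{equation}\label{eq:leibniz}
\delta^n(ab)=\sum_{i=0}^n\binom ni\,\delta^ia\cdot\sigma^i\delta^{n-i}b.
\end{equation}
Let $I_n$ be the ideal of $A$ generated by the products $\delta^{i_1}a_1\cdots\delta^{i_l}a_l$ with $a_j\in A$ and $i_1+\dots+i_l\geq n$. Then $I_n=A$ for $n\leq0$, and $I_1$ is the ideal of $Y^H$. We have
\[
I_nI_m\subset I_{n+m},\qquad\sigma I_n\subset I_n,\qquad\delta I_n\subset I_{n+1}.
\]
Conjugation by $G$ preserves the powers $(\delta^i)$ of the augmentation ideal of the group algebra of $H$. Hence the subspaces $\delta^iA$, and the ideals $I_n$, are $G$-submodules of $A$.

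Consider the algebra
\[
\Rc(A)=\bigoplus_{n\in\Zz}I_nu^{-n}\subset A[u,u^{-1}].
\]
It is stable under the operator $\partial=u^{-1}\delta$, which satisfies
\begin{equation}\label{eq:partial}
\partial(ab)=a\,\partial b+b\,\partial a+\epsilon u\,\partial a\,\partial b.
\end{equation}
The $k[u]$-algebra $\Rc(A)$ is generated by the elements $\partial^ia$, where $0\leq i<p$ and $a$ runs over any set of generators of the $k$-algebra $A$. Indeed these elements generate a subalgebra containing $A$, which is stable under $\partial$ by \eqref{eq:partial}.

The elements of $I_nu^{-n}$ are said to have \emph{weight} $n$. This grading defines an action of $\Gm$, hence of $\mu_p$, commuting with that of $G$. Our convention is that a line whose coordinate has weight $n$ is the $n$-th power of the standard character.

These constructions commute with inverting an element of $A^H$, so they make sense for any $G$-variety $Y$. We obtain a $(G\times\Gm)$-variety $\Dc_Y$, affine over $Y$ and locally equal to $\Spec\Rc(A)$, which is functorial in $Y$. The function $u$ is a nonzerodivisor on $\Dc_Y$, and $\{u\neq0\}=Y\times\Gm$. The elements of positive weight define the \emph{vertex} $\Vc_Y=Y^H\times\Aa^1\subset\Dc_Y$. Its ideal is generated by the $\partial^ia$ with $i\geq1$.

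\begin{definition}
The \emph{weighted cone} of $Y$ is $C_Y=(\Dc_Y)_0$. It is locally the spectrum of $\bigoplus_{n\geq0}I_n/I_{n+1}$. Since $\delta I_n\subset I_{n+1}$, the group $H$ acts trivially on $C_Y$, which is thus a $G'$-variety.
\end{definition}

\begin{lemma}\label{lemm:cone}
Let $Y$ and $Y'$ be $G$-varieties.
\begin{enumerate}[(i)]
\item We have $(C_Y)^{\mu_p}=Y^H$ and $(C_Y)^{G'}=Y^G$.
\item If $Y$ is equidimensional, then so is $C_Y$.
\item The formation of $C_Y$ commutes with restriction to invariant open subschemes. If $H$ acts trivially, then $C_Y=Y$.
\item We have $C_{Y\times Y'}=C_Y\times C_{Y'}$.
\item If $Y$ is a representation of $G$, then $C_Y$ is a representation of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\bigoplus I_n/I_{n+1}$ is generated over $A/I_1$ in weights $1,\dots,p-1$, which gives (i). Statement (ii) holds because $C_Y$ is an effective Cartier divisor in $\Dc_Y$, with complement $Y\times\Gm$. Statement (iii) is clear.

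(iv): The algebra $\Rc(A)\otimes_{k[u]}\Rc(A')$ is flat over $k[u]$, so it embeds in $(A\otimes A')[u,u^{-1}]$. By the description of generators given above, its image is $\Rc(A\otimes A')$.

(v): Write $A=\Sym F$. Choose a basis $(a_j)$ of $F$ adapted to the filtration by the $\delta^iF$, and let $n_j$ be the largest integer such that $a_j\in\delta^{n_j}F$. Then $\Rc(A)$ is the polynomial ring in $u$ and the $a_ju^{-n_j}$. Hence $C_Y=\Spec\Sym(\bigoplus_i\delta^iF/\delta^{i+1}F)$.
\end{proof}

\subsection{Traces}
The next lemma provides enough $H$-invariant functions away from the vertex.

\begin{lemma}\label{lemm:trace}
Let $Y=\Spec A$ and $z\in\Dc_Y-\Vc_Y$. There are an integer $m\geq p-1$ prime to $p$ and an element $\xi\in I_{m-p+1}$ such that the $H$-invariant function $\delta^{p-1}(\xi)u^{-m}$ does not vanish at $z$.
\end{lemma}
\begin{proof}
Assume first that $\epsilon u(z)\neq0$. Then $H=\Zz/p$, and there is $a\in A$ such that the $p$ values $(\sigma^ja)(z)$ are not all equal. Choose a polynomial $q$ over $k(z)$ which takes the value $1$ at $a(z)$, and $0$ at those $(\sigma^ja)(z)$ which differ from $a(z)$. Then $\sum_jq((\sigma^ja)(z))$ is an integer between $1$ and $p-1$. So $\delta^{p-1}(a^l)$ does not vanish at $z$ for some $l$, and we take $\xi=a^l$ and $m=p-1$.

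Assume now that $\epsilon u(z)=0$. By \eqref{eq:partial}, the operator $\partial$ induces a derivation of $\Rc(A)/\epsilon u\Rc(A)$. Let $i\geq1$ be minimal such that $(\partial^ia)(z)\neq0$ for some $a\in A$, and put $b=\partial^{i-1}a$. Note that $i<p$. After extending scalars to $k(z)$, we have
\[
\partial^{p-1}\bigl((b-b(z))^{p-1}\bigr)(z)=(p-1)!\,(\partial b)(z)^{p-1}\neq0.
\]
If $i=1$, we may again take for $\xi$ a suitable power of $a$, and $m=p-1$. If $i\geq2$, then $b(z)=0$, and we take $\xi=(\delta^{i-1}a)^{p-1}$ and $m=i(p-1)$.
\end{proof}

\subsection{A compactification}\label{sect:comp}
Let $f\colon Y\to X$ be a proper $G$-morphism. We are going to compactify the morphism $\Dc_Y\to\Dc_X$.

Let $W$ be the scheme-theoretic closure of $Y\times\Gm$ in $Y\times_X\Dc_X$. It is proper over $\Dc_X$. If $\Spec A\subset Y$ and $\Spec B\subset X$ are invariant open subschemes, the first mapping to the second, then the part of $W$ over $\Spec A$ is the spectrum of
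\[
\mathcal B=A[u,\partial^ig:g\in B,\ i\geq1]\subset\Rc(A).
\]
The ideals
\[
L_n=\sum_{i=0}^nu^{n-i}I_i\mathcal B\qquad(n\geq0)
\]
glue to $(G\times\Gm)$-invariant ideals of $\Oc_W$. We set $M=\Proj\bigoplus_nL_n$.

Let $h_ju^{-n_j}$ be finitely many generators of positive weight of $\Rc(A)$ over $A[u]$. Then the $\mathcal B$-algebra $\bigoplus L_n$ is generated by $u\in L_1$ and by the $h_j$, placed in the degrees $1,\dots,n_j$. So $M$ is a $(G\times\Gm)$-variety, proper over $\Dc_X$. The function $u$ is a nonzerodivisor on $M$, and $\{u\ne0\}=Y\times\Gm$.

The affine chart of $M$ given by $u\in L_1$ has coordinate ring $\sum_nL_nu^{-n}=\Rc(A)$. Thus $\Dc_Y$ is an open subscheme of $M$. The common zero locus of the $I_n\subset L_n$, for $n\geq1$, is contained in this chart, and equals $\Vc_Y$. Therefore $\Vc_Y$ is closed in $M$, and $M$ is covered by the invariant open subschemes $\Dc_Y$ and
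\[
U=M-\Vc_Y.
\]
Let $Z\subset U_0$ be the scheme-theoretic inverse image in $U$ of $X^H\subset C_X\subset\Dc_X$, and let $\overline Z$ be its scheme-theoretic image in $U/H$.

\begin{lemma}\label{lemm:boundary}\mbox{}
\begin{enumerate}[(i)]
\item The morphism $Z\to X^H$ factors through a $G$-morphism $\rho\colon\overline Z\to X^H$.
\item Every $\mu_p$-fixed point of $(U/H)_0$ lies in $\overline Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Since $Z\to\overline Z$ is scheme-theoretically dominant, a factorisation is unique, and is equivariant if it exists. So we may work over $\Spec A$ and $\Spec B$ as above.

By Lemma \ref{lemm:trace}, the set $\Vc_Y$ is cut out in $\Dc_Y$ by finitely many functions $\tau_ju^{-m_j}$, where $\tau_j=\delta^{p-1}\xi_j$ with $m_j\geq p-1$ and $\xi_j\in I_{m_j-p+1}$. Let $h\in I_n$ with $n\geq1$. Then $hu^{-n}$ vanishes on $\Vc_Y$, so that $h^N\in\sum_jI_{nN-m_j}\tau_j$ for all large $N$. It follows that $U$ is covered by the affine charts of $M$ given by the elements $\tau_j\in L_{m_j}$. These charts are $H$-invariant. We fix one of them, and drop the index $j$.

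For $g\in B$, the element $\delta^{p-1}(g\xi)$ belongs to $I_m$ and is $H$-invariant. Hence
\[
\widetilde g=\frac{\delta^{p-1}(g\xi)}{\delta^{p-1}(\xi)}
\]
is an $H$-invariant regular function on the chart. By \eqref{eq:leibniz},
\[
\widetilde g-g=\sum_{i=1}^{p-1}\binom{p-1}{i}\,\partial^ig\cdot\frac{u^i\sigma^i\delta^{p-1-i}\xi}{\tau}.
\]
The fractions are regular, because their numerators lie in $u^iI_{m-i}\subset L_m$. The functions $\partial^ig$ belong to the ideal of $Z$. Thus $g$ and $\widetilde g$ have the same restriction to $Z$. So the map from $B$ to the coordinate ring of $Z$ takes values in the coordinate ring of $\overline Z$, as required.

(ii): Let $z\in U_0-Z$. Its image in $\Dc_X$ does not lie in $\Vc_X$. Lemma \ref{lemm:trace}, applied to an invariant affine open subscheme of $X$, provides an $H$-invariant function of weight prime to $p$ which does not vanish at $z$. This function descends to a neighbourhood of the image of $z$ in $U/H$, and so this image is not fixed by $\mu_p$.
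\end{proof}

The group $H$ need not act trivially on $M_0$. We remedy this by pinching $M$.

\begin{lemma}\label{lemm:pinch}
The quotient morphism has a $(G\times\Gm)$-equivariant factorisation into finite surjective morphisms $M\to M'\to M/H$ with the following properties.
\begin{enumerate}[(i)]
\item The function $u$ is a nonzerodivisor on $M'$, and $H$ acts trivially on $M'_0$.
\item The morphism $M\to M'$ is an isomorphism over the open subscheme $\Dc_Y/H$ of $M/H$.
\item The morphism $M\to\Dc_X$ factors through a proper equivariant morphism $M'\to\Dc_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi\colon M\to M/H$ be the quotient morphism. Let $\mathcal A\subset\pi_*\Oc_M$ be the subsheaf of those sections $h$ such that $\delta^ih\in u^i\pi_*\Oc_M$ for all $i$. It is a coherent $\Oc_{M/H}$-module, and a subalgebra by \eqref{eq:leibniz}. Its definition only depends on the ideals $(\delta^i)$ and $(u^i)$, and commutes with flat base change, so it is stable under $G\times\Gm$. We set $M'=\Spec\mathcal A$.

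Since $u$ is a nonzerodivisor on $M$, we have $\delta\mathcal A\subset u\mathcal A$, and (i) follows. The coordinate rings of $\Dc_Y$ and $\Dc_X$ are stable under $\partial$. This gives (ii), and the factorisation in (iii). Finally $M'\to\Dc_X$ is proper, because $M\to\Dc_X$ is proper and $M\to M'$ is surjective.
\end{proof}

\section{The invariant of an action}\label{sect:invariant}

\subsection{The cycle class \texorpdfstring{$\Sc_Y$}{S}}
\begin{proposition}\label{prop:step}
In the situation of \S\ref{sect:wild}, let $\Sc'$ be a fixed-locus class for $G'$. Then
\[
\Sc_Y=\Sc'_{C_Y}\in\Ch(Y^G)\otimes\Lambda
\]
is a fixed-locus class for $G$. It is multiplicative if $\Sc'$ is so.
\end{proposition}
\begin{proof}
Everything except (S1) follows from Lemma \ref{lemm:cone}. Let $f\colon Y\to X$ be a proper $G$-morphism with a degree, between equidimensional varieties. We use the notation of \S\ref{sect:comp}, and denote by $U'$ the inverse image of $U/H$ in $M'$. The varieties $M'_0$, $U'_0$ and $(U/H)_0$ are equidimensional $G'$-varieties. Let $F'$ and $F$ be the $G'$-fixed loci of $U'_0$ and $(U/H)_0$, with their reduced structures.

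Over $\{u\neq0\}$, the proper morphism $M'\to\Dc_X$ is $f\times\id_{\Gm}$. By Lemma \ref{lemm:special}, the morphism $M'_0\to C_X$ has degree $\deg f$. The variety $M'_0$ is covered by the open subschemes $C_Y$ and $U'_0$, and $(C_Y)^{G'}=Y^G\subset\Vc_Y$ does not meet $U'_0$. So the fixed locus of $M'_0$ is the disjoint union of the open subsets $Y^G$ and $F'$. Let $\varphi\colon F'\to X^G$ be the induced morphism. Conditions (S1) and (S2) for $\Sc'$ give
\begin{equation}\label{eq:error}
\deg f\cdot\Sc_X=(f^G)_*\Sc_Y+\varphi_*\Sc'_{U'_0}.
\end{equation}
It remains to prove that the last term vanishes.

Over $\{u\neq0\}$, the finite morphism $U'\to U/H$ is the quotient morphism of $(Y-Y^H)\times\Gm$. As $H$ has prime order, it acts freely there. By Lemma \ref{lemm:special}, the morphism $U'_0\to(U/H)_0$ has degree $p$. Let $\psi\colon F'\to F$ be the induced morphism. By (S1) for $\Sc'$, we have
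\begin{equation}\label{eq:zero}
\psi_*\Sc'_{U'_0}=p\cdot\Sc'_{(U/H)_0}=0.
\end{equation}

By Lemma \ref{lemm:boundary} (ii), the reduced scheme $F$ is contained in $\overline Z$, hence in $\overline Z{}^G$. So the $G$-morphism $\rho$ restricts to a morphism $F\to X^G$. This morphism is proper. Indeed $F$ is the intersection of $U/H$ with the fixed locus of $(M/H)_0$. By Lemma \ref{lemm:trace} applied to $Y$, it does not meet the open subscheme $\Dc_Y/H$, so it is closed in $M/H$. Its reduced inverse image in $M$ is therefore proper over $\Dc_X$ and contained in $Z$. This inverse image is thus proper over $X^H$, and it surjects onto $F$.

We claim that $\varphi=\rho\circ\psi$. Let $Z'$ be the scheme-theoretic image of $Z$ in $U'$. The natural morphism $Z'\to\Dc_X$ and the composite $Z'\to\overline Z\to X^H\subset\Dc_X$ agree on $Z$, hence they coincide. Since $F'$ maps into $X^H$ and $U\to U'$ is surjective, we have $F'\subset Z'$, and the claim follows. By \eqref{eq:zero}, the last term of \eqref{eq:error} is zero.
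\end{proof}

\begin{definition}
A finite group scheme $G$ is \emph{$p$-split} if it has a chain of normal subgroups $1=G_0\subset\dots\subset G_m$ such that $G/G_m\simeq\mu_p^s$ for some $s\geq0$, and each $G_i/G_{i-1}$ is isomorphic to $\Zz/p$ or $\alpha_p$. If the characteristic of $k$ is not $p$, we require that $m=0$.
\end{definition}

In characteristic $p$, every finite $p$-group is $p$-split.

\begin{theorem}\label{th:main}
Every $p$-split group scheme $G$ of order $p^r$ admits a multiplicative fixed-locus class with coefficients in $\Lambda_r$. In particular, if $f\colon Y\to X$ is a proper $G$-morphism with a degree between equidimensional varieties, then
\[
(f^G)_*\Sc_Y=\deg f\cdot\Sc_X\in\Ch(X^G)\otimes\Lambda_r.
\]
When $G=\Zz/2$, the value of $\Sc_Y$ at $t_1=1$ is $s(Y^G,Y)$ modulo two.
\end{theorem}
\begin{proof}
Fix a chain as in the definition, and proceed by induction on $m$. The case $m=0$ is Proposition \ref{prop:mu}. If $m>0$, then $(G/G_1)\times\mu_p$ has order $p^r$ and inherits a chain of length $m-1$. We apply Proposition \ref{prop:step} with $H=G_1$.

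Let $G=\Zz/2$. If the characteristic is not two, then $G\simeq\mu_2$ and Lemma \ref{lemm:segre} applies. In characteristic two we have $I_n=I_1^n$. So $C_Y$ is the normal cone of $Y^G$ in $Y$, and we apply Lemma \ref{lemm:segre} to $C_Y$.
\end{proof}

The class attached to an involution in \cite[\S4.2]{Ha1} is $s(Y^G,Y)$, since its product with $[\Aa^1]$ is by definition $s(Y^G\times\Aa^1,Y\times\Aa^2)$. Thus Theorem \ref{th:main} contains the main theorem of that paper.

\subsection{The range of groups}
\begin{theorem}\label{th:converse}\mbox{}
\begin{enumerate}[(i)]
\item A finite group $G$ admits a fixed-locus class if and only if it is a $p$-group, and either $k$ has characteristic $p$ or $G$ is elementary abelian.
\item Assume that $k$ is algebraically closed. A finite group scheme $G$ admits a fixed-locus class if and only if it is $p$-split.
\end{enumerate}
\end{theorem}
\begin{proof}
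Existence follows from Theorem \ref{th:main}, except when $G$ is elementary abelian and $k$, of characteristic not $p$, lacks a primitive $p$-th root of unity $\zeta$. In that case we push $\Sc_{Y_{k(\zeta)}}$ forward to $Y^G$. Conditions (S1) and (S2) are preserved. So is (S3), because $[k(\zeta):k]$ is prime to $p$.

Conversely, let $\Sc$ be a fixed-locus class for $G$. We make three observations, in which $l/k$ is any finite separable extension.

(a) \emph{The group $G$ has no proper subgroup $P$ of index prime to $p$.} Otherwise $G/P\to\Spec k$ has degree prime to $p$, and its source has no fixed point. Thus $\Sc_{\Spec k}=0$, contrary to (S3).

(b) \emph{Every absolutely irreducible representation $V$ of $G_l$ has dimension one.} Otherwise, view $V$ as a representation over $k$. Over an algebraic closure it is a sum of irreducible representations of dimension at least two, so $\Pp(V)$ has no fixed point. Then the blow-up of the origin in $V$ has no fixed point, and $\Sc_V=0$.

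(c) \emph{Every character $\chi$ of $G_l$ satisfies $\chi^p=1$.} Otherwise, let $V$ and $V'$ be the Weil restrictions to $k$ of the lines with characters $\chi$ and $\chi^p$. The $p$-th power map induces a finite $G$-morphism $V\to V'$ of degree $p^{[l:k]}$. Both fixed loci are reduced to the origin, so $\Sc_V=0$.

If $G$ is constant, then it is a $p$-group by (a). If moreover the characteristic is not $p$, then it is elementary abelian by (b) and (c). This proves (i).

Assume that $k$ is algebraically closed. If its characteristic is not $p$, then (a), applied to a Sylow $p$-subgroup of $G(k)$, shows that $G$ is constant. We conclude using (i).

In characteristic $p$, the group $G$ is trigonalisable by (b). So it is an extension of a diagonalisable group by a unipotent group $G_u$ \cite[Chapter 16]{Mil}, and $G/G_u\simeq\mu_p^s$ by (c). By induction on the order, it suffices to show that any such extension with $G_u\neq1$ has a normal subgroup isomorphic to $\Zz/p$ or $\alpha_p$.

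Embed $G$ in a group $T$ of triangular matrices. The unipotent radical of $T$ has a filtration by normal subgroups of $T$ with quotients $\mathbb G_a$, on which $T$ acts through characters. The last nontrivial term of the induced filtration of $G_u$ is a normal subgroup $N$ of $G$. It embeds in $\mathbb G_a$, and $G$ acts on it through a character. If $N$ is not reduced, it contains $\alpha_p$, which is normal in $G$. Otherwise $N$ is constant, so the connected group $G/G_u$ acts trivially on it. Then any subgroup of order $p$ of $N$ is normal in $G$.
\end{proof}

\subsection{The Segre class of the trace ideal}
Let $G$ be a finite $p$-group, and assume that $k$ has characteristic $p$. For a $G$-variety $Y$, the traces $\tr(a)=\sum_{g\in G}g(a)$ form an ideal $\tr(\Oc_Y)$ of $\Oc_{Y/G}$. Let $Y^{\tr}$ be the closed subscheme of $Y$ which it defines. Its support is the locus where the action is not free. We have $Y'^{\tr}=Y'\cap Y^{\tr}$ for every invariant closed subscheme $Y'$. When $G=\Zz/2$, we have $Y^{\tr}=Y^G$.

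\begin{theorem}\label{th:trace}
Let $f\colon Y\to X$ be a proper $G$-morphism with a degree, between equidimensional varieties. Then
\[
f_*s(Y^{\tr},Y)=\deg f\cdot s(X^{\tr},X)\in\Ch(X^{\tr}).
\]
\end{theorem}
\begin{proof}
Segre classes are additive over the irreducible components of the ambient variety, and compatible with proper push-forward and flat pull-back \cite[Lemma 4.2, Proposition 4.2]{Ful}. Hence $f_*s(f^{-1}X^{\tr},Y)=\deg f\cdot s(X^{\tr},X)$. It will suffice to show that
\begin{equation}\label{eq:diff}
f_*\bigl(s(f^{-1}X^{\tr},Y)-s(Y^{\tr},Y)\bigr)\in p\CH(X^{\tr})
\end{equation}
for every proper $G$-morphism $f$ with equidimensional source. By additivity, we may assume that $Y$ is reduced and that $G$ permutes its components transitively. We may also assume that $Y^{\tr}\neq Y$, so that the action is generically free.

Let $Q$ be the closure of the free locus of $Y/G$ in the Hilbert scheme of subschemes of length $|G|$ of the fibres of $Y\to Y/G$. Let $\widetilde Y\subset Y\times_{Y/G}Q$ be the universal subscheme. It is $G$-invariant, the morphism $\pi\colon\widetilde Y\to Q$ is flat of rank $|G|$, and $b\colon\widetilde Y\to Y$ is proper and birational.

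Consider the ideals $\mathfrak b=\tr(\Oc_X)\Oc_Q\subset\mathfrak a=\tr(\Oc_Y)\Oc_Q$, and the closed subschemes $Q_{\mathfrak b}\supset Q_{\mathfrak a}$ which they define. The class in \eqref{eq:diff} equals
\[
(f\circ b)_*\pi^*\bigl(s(Q_{\mathfrak b},Q)-s(Q_{\mathfrak a},Q)\bigr).
\]
By the localisation sequence, the difference in brackets is represented by a cycle on the support of $\mathfrak a/\mathfrak b$. So let $z\in Q$ be a point with closure $V$, and assume that the cycle $(f\circ b)_*\pi^*[V]$ is not divisible by $p$. We need to prove that $\mathfrak a_z=\mathfrak b_z$.

The group $G$ permutes transitively the points $z_j$ of $\pi^{-1}(z)$. Hence their common multiplicity, and the degrees $[k(z_j):k(z)]$, are powers of $p$. Let $x_j\in X$ be the image of $z_j$. The number of points of $\pi^{-1}(z)$ over $x_j$ is also a power of $p$. Our assumption thus implies that $\pi^{-1}(z)$ is reduced, that the $x_j$ are distinct, and that $[k(z_j):k(x_j)]$ is finite and prime to $p$. In particular $k(z_j)$ is the compositum of $k(z)$ and $k(x_j)$.

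Let $\Spec B$ be an invariant open subscheme of $X$ containing the $x_j$. By the above, $B\otimes k(z)$ surjects onto the coordinate ring of $\pi^{-1}(z)$. By Nakayama's lemma, $B$ generates the $\Oc_{Q,z}$-module $(\pi_*\Oc_{\widetilde Y})_z$. Since the trace is $\Oc_{Q,z}$-linear, we obtain $\mathfrak a_z\subset\tr(B)\Oc_{Q,z}=\mathfrak b_z$.
\end{proof}

\begin{example}
Let $\Zz/p$ act on $X=\Aa^2$ by $(x,y)\mapsto(x+y,y)$. Then $X^{\tr}$ has equation $y^{p-1}=0$, and $s(X^{\tr},X)=-[X^G]$ is nonzero modulo $p$.
\end{example}

\section{The degree formula}\label{sect:df}
From now on $k$ has characteristic $p$. Let $G$ be a finite $p$-group of order $p^r$, and $\Sc$ the class of Theorem \ref{th:main}. Let $X$ be a complete equidimensional $G$-variety with $X^G\neq\varnothing$, and $n(X)$ the g.c.d.\ of the degrees of the closed points of $X^G$. The homomorphism $n(X)^{-1}\deg\colon\CH(X^G)\to\Zz$ sends $\Sc_X$ to an element $\eta(X)\in\Lambda_r$. Applying this homomorphism to (S1), we obtain:

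\begin{corollary}\label{cor:df}
Let $f\colon Y\to X$ be a $G$-morphism with a degree, between complete equidimensional varieties, with $X^G\neq\varnothing$. Then
\[
\frac{n(Y)}{n(X)}\cdot\eta(Y)=\deg f\cdot\eta(X)\in\Lambda_r,
\]
where the left-hand side is read as zero when $Y^G=\varnothing$.
\end{corollary}

To see that this contains Rost's formula, we compute the class of a power. For a variety $X$, let $J^rX$ be the scheme of morphisms $\alpha_p^r\to X$, and write $J=J^1$. Thus $J^r$ is the $r$-th iterate of $J$. The group $\alpha_p^r\rtimes\Gm^r$ acts on $J^rX$, and evaluation at the origin is an affine morphism $q\colon J^rX\to X$. If $X$ is smooth of dimension $d$, then \'etale coordinates identify $J^rX$, locally over $X$, with $X\times\Aa^{(p^r-1)d}$. The $\mu_p^r$-fixed locus is then $X$, with normal bundle $\bigoplus_{\chi\neq0}T_X\otimes\chi$.

Let $\Jc X\to\Aa^1=\Spec k[u]$ be the scheme of morphisms from the fibres of $\Spec k[u,x]/(x^p-u^{p-1}x)$ to $X$. Its fibre over $u=0$ is $JX$. Evaluation at $x=0,u,\dots,(p-1)u$ identifies the complement of this fibre with $X^p\times\Gm$.

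\begin{lemma}\label{lemm:jets}
Let $\Zz/p$ act on $X^p$ by cyclic permutations. Then $\Dc_{X^p}$ is the scheme-theoretic closure of $X^p\times\Gm$ in $\Jc X$. The grading and the derivation $\partial$ of $C_{X^p}$ are induced by the actions of $\Gm$ and $\alpha_p$ on $JX$.

If $X'\to X$ is smooth, then $C_{X'^p}$ is the inverse image of $C_{X^p}$ under the smooth morphism $JX'\to JX$. In particular $C_{X^p}=JX$ when $X$ is smooth.
\end{lemma}
\begin{proof}
Every finite subset of $X$ lies in an affine open subscheme, so we may assume that $X=\Spec A$. View $A$ as the first factor of $A^{\otimes p}$. The elements $\delta^ia$, for $a\in A$, generate $A^{\otimes p}$. So the $\partial^ia$ generate $\Rc(A^{\otimes p})$ over $k[u]$. The map
\[
A\to\Rc(A^{\otimes p})[x]/(x^p-u^{p-1}x),\qquad a\mapsto\sum_{i=0}^{p-1}\partial^ia\cdot\frac{x(x-u)\cdots(x-(i-1)u)}{i!}
\]
is a ring homomorphism, since its value at $x=ju$ is $\sigma^ja$. It defines a closed embedding $\Dc_{X^p}\to\Jc X$ which is an isomorphism over $\{u\ne0\}$. The first two assertions follow. The functor $\Jc$ preserves smooth morphisms by the infinitesimal criterion, and scheme-theoretic closure commutes with flat base change. This gives the rest.
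\end{proof}

Let $\Map(G,X)$ be the product of $|G|$ copies of $X$, permuted by $G$. Its fixed locus is the diagonal $X$.

\begin{proposition}\label{prop:power}
Let $X$ be a smooth equidimensional variety. Then
\[
\Sc_{\Map(G,X)}=\prod_{\chi\neq0}e(T_X\otimes\chi)^{-1}[X],
\]
where $\chi$ runs over the nontrivial characters of $\mu_p^r$.
\end{proposition}
\begin{proof}
The subgroup $H=G_1$ is central. As an $H$-variety, $\Map(G,X)$ is a product of copies of $X^p$ indexed by $G/H$. An element of $G$ permutes these copies and acts by a cyclic permutation within each of them. Cyclic permutations act trivially on $C_{X^p}=JX$. So by Lemma \ref{lemm:cone} (iv), the weighted cone of $\Map(G,X)$ is $\Map(G/H,JX)$, functorially in $X$. After $r$ steps we reach the $\mu_p^r$-variety $J^rX$, and we conclude by \eqref{eq:smooth}.
\end{proof}

For $r=1$ the class is $\prod_j(x_j^{p-1}-t_1^{p-1})^{-1}$, where the $x_j$ are the Chern roots of $T_X$. If $f$ has degree $n$, then $f^p$ has degree $n^p$ by \cite[Lemma 2.4]{Ha1}, and $n^p\equiv n$ modulo $p$. So Corollary \ref{cor:df} specialises to Rost's degree formula in characteristic $p$, which is due to Haution \cite{Ha1} for $p=2$ and to Primozic \cite{Pri} for odd $p$.

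\section{Applications to Steenrod operations}\label{sect:steenrod}
Let $G=\Zz/p$ and $t=t_1$. For an equidimensional variety $X$, we set
\[
\St(X)=(-1)^{\dim X}\,\Sc_{X^p}|_{t=1}\in\Ch(X).
\]
When $p=2$, this is the class $\Sq(X)$ of \cite{Ha1}, modulo two. By (S1) and (S2), the rule $[V]\mapsto\St(V)$, for $V$ integral, defines homomorphisms $\St\colon\Zo(X)\to\Ch(X)$ which commute with proper push-forwards and with restrictions to open subschemes.

We have $\St([X])=\St(X)$ for every equidimensional $X$. To see this, apply (S1) and (S2) to the morphism of degree one to $X$ from the disjoint union of its components, repeated according to their multiplicities.

For a vector bundle $E$ with Chern roots $x_j$, we write $w(E)=\prod_j(1-x_j^{p-1})$. We extend this multiplicatively to virtual bundles.

\begin{lemma}\label{lemm:length}
Assume that $k$ is perfect. Let $E$ be an $\alpha_p^r$-variety, and $\mathcal F$ an $\alpha_p^r$-equivariant coherent sheaf on $J^rX\times E$. Let $z$ be a point at which $\mathcal F$ has finite length, and $x\in X$ its image. If $\dim z>p^r\dim x+\dim E$, then the length of $\mathcal F_z$ is divisible by $p$.
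\end{lemma}
\begin{proof}
The action is given by derivations $\partial_1,\dots,\partial_r$, which act on $F=\mathcal F_z$ subject to the Leibniz rule. Let $V$ be the closure of $x$, with its reduced structure. The ideal of $J^rV$ in $J^rX$ is generated by the functions $q^*a$, for $a$ in the ideal of $V$, together with their iterated derivatives. So if the maximal ideal $\mathfrak m_z$ were stable under all the $\partial_j$, then $z$ would lie in $J^rV\times E$, over the generic point of $V$. Since $V$ is generically smooth, this contradicts the assumption on $\dim z$.

Thus there are $j$ and $h\in\mathfrak m_z$ such that $\partial_jh$ is invertible at $z$. The operator $\nabla=(\partial_jh)^{-1}\partial_j$ satisfies $\nabla(h^iv)=ih^{i-1}v+h^i\nabla v$ for $v\in F$. It follows that the surjection $h^{i-1}F/h^iF\to h^iF/h^{i+1}F$ given by multiplication by $h$ is injective when $i$ is prime to $p$. So the lengths of these quotients are constant in blocks of $p$. Since $h$ is nilpotent on $F$, the lemma follows.
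\end{proof}

\begin{theorem}\label{th:rational}
Assume that $k$ is perfect. Then $\St$ passes to rational equivalence. If $g$ is a local complete intersection morphism of varieties, with virtual tangent bundle $T_g$, then
\begin{equation}\label{eq:wu}
\St\circ g^*=w(T_g)^{-1}\cdot g^*\circ\St.
\end{equation}
\end{theorem}
\begin{proof}
When $g$ is smooth, \eqref{eq:wu} holds on cycles by Lemma \ref{lemm:jets} and \eqref{eq:smooth}.

Let now $X$ be integral of dimension $d$, and $D$ the divisor of a nonzero regular function $h$. We claim that
\begin{equation}\label{eq:divisor}
\St(D)=D\cdot\St(X)\in\Ch(D).
\end{equation}
View $h$ as a function on the first factor of $X^p$. Let $V=\Aa^p$, with coordinates $y_0,\dots,y_{p-1}$, where $y_i$ has weight $i$. We set $\partial y_i=y_{i+1}$, with $y_p=0$. Consider the morphism
\[
\theta=(h,\partial h,\dots,\partial^{p-1}h)\colon\Dc_{X^p}\to V.
\]
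The fibre $Z=\theta^{-1}(0)$ is $\Dc_{X^p}\cap\Jc D$. Its normal cone $K\subset Z\times V$ has pure dimension $pd+1$. Over $\{u\neq0\}$ the components of $\theta$ form a regular sequence, so that $K$ coincides there with $\Dc_{D^p}\times V$.

By \eqref{eq:partial}, the ideal of $Z$ and its powers are stable under $\partial$. Hence the sheaves $u^j\Oc_K/u^{j+1}\Oc_K$ are $\alpha_p$-equivariant sheaves on $JD\times V$. Since $pd+1>p(d-1)+p$, Lemma \ref{lemm:length} shows that every component of $K$ lying in $\{u=0\}$ has multiplicity divisible by $p$. Therefore $[K]\equiv[\Dc_{D^p}\times V]$ modulo $p$. In other words the refined Gysin map $0^!$ of $0\to V$ satisfies
\[
0^![\Dc_{X^p}]=[\Dc_{D^p}]\in\Ch^{\Gm}(Z).
\]
We intersect with the divisor $\{u=0\}$. Since Gysin maps commute \cite[Theorem 6.4]{Ful}, we obtain $0^![C_{X^p}]=[C_{D^p}]$ in $\Ch^{\Gm}(Z_0)$, hence in $\Ch^{\mu_p}(Z_0)$. The $\mu_p$-fixed locus of $Z_0$ is $D$, so $0^!\Sc_{X^p}=\Sc_{D^p}$ by Proposition \ref{prop:loc}. On $X\subset C_{X^p}$ we have $\theta=(h,0,\dots,0)$. Thus $\Sc_{D^p}=(p-1)!\,t^{p-1}D\cdot\Sc_{X^p}$, which gives \eqref{eq:divisor}.

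Let $X\to\Pp^1$ be a dominant morphism with $X$ integral. By \eqref{eq:divisor}, the map $\St$ sends the fibres over $0$ and $\infty$ to the same class $c_1(\Oc(1))\St(X)$ in $\Ch(X)$. As $\St$ commutes with proper push-forwards, it passes to rational equivalence. By \eqref{eq:divisor} again, it commutes with the Gysin map of a principal effective Cartier divisor (on cycles contained in the divisor, both composites vanish).

Finally let $g\colon X'\to X$ be a regular closed embedding, with normal bundle $\pi\colon N\to X'$. The bundle $N$ is a principal divisor in the deformation space of $g$, with complement $X\times\Gm$. For $z\in\Ch(X)$, the class $\pi^*g^*z$ is obtained by extending $z\times\Gm$ to this space and intersecting with $N$. So $\St$ commutes with $\pi^*g^*$. Now \eqref{eq:wu} for $g$ follows from \eqref{eq:wu} for $\pi$, since $\pi^*$ is injective. The general case follows by composition.
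\end{proof}

\begin{example}[Imperfect fields]\label{ex:imperfect}
If $k$ is not perfect, then $\St$ does not pass to rational equivalence. Let $a\in k-k^p$; this element is transcendental over $\Fp$. Let $E$ be an elliptic curve over $\Fp$ in Weierstrass form, with origin $O$. Choose a point of $E$ with abscissa $a$, defined over a finite separable extension $l$ of $k$. Taking the $p$-th roots of its coordinates gives a point $P_0$ of $E$, with field of definition $l(a^{1/p})$. Let $P$ be the corresponding closed point of $E_l$, which we view as a $k$-variety. Then $Q=pP_0$ belongs to $E(l)$, and $[P]$ is rationally equivalent to $[Q]+(p-1)[O]$.

The local ring of $P^p$ at its diagonal point has length $p^{p-1}$. So the cycle of the $\Gm$-variety $C_{P^p}$ is $p^{p-1}[P]$, and $\St(P)=0$. On the other hand $Q$ and $O$ are smooth over $k$, so that $\St([Q]+(p-1)[O])=[Q]-[O]$. If this class were zero in $\Ch(E_l)$, we would have $Q\in pE(l)$. Then $P_0$ would be the sum of a point of $E(l)$ and of a torsion point, which is defined over $\overline{\mathbb F}_p$. This is impossible, since $P_0$ is not separable over $l$.
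\end{example}

We conclude by comparing $\St$ with the motivic operations. Consider a family of endomorphisms $P_M$ of $\Ch(X)$, given for each closed subvariety $X$ of a smooth variety $M$, and subject to the following conditions.
\begin{enumerate}
\item[(P1)] They commute with enlarging $X$, and with pull-back along flat morphisms $M'\to M$ of smooth varieties.
\item[(P2)] If $c$ is the first Chern class of a line bundle on $M$, then $P_M(cz)=(c-c^p)P_M(z)$.
\item[(P3)] If $X$ is smooth, with normal bundle $N$ in $M$, then $P_M[X]=w(N)[X]$.
\end{enumerate}

Annala and Elmanto \cite{AE} construct the reduced powers $P^i$ as morphisms of motivic spectra satisfying the Cartan formula, with $P^0=\id$, $P^1(c)=c^p$ and $P^i(c)=0$ for $i>1$. They therefore act on the cohomology with supports $\bigoplus_nH^{2n,n}_X(M,\Fp)=\Ch(X)$, and $\sum_i(-1)^iP^i$ satisfies (P1) and (P2). It also satisfies (P3), by the usual argument. Homotopy purity reduces the statement to the zero section of $\Pp(N\oplus1)$. There forgetting the supports is injective, and $[X]$ is a top Chern class, to which the splitting principle applies.

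\begin{theorem}\label{th:unique}
Assume that $k$ is perfect. The only family satisfying \textup{(P1)}, \textup{(P2)} and \textup{(P3)} is $P_M=w(T_M)\cdot\St$. In particular, when $p=2$ and $X$ is an equidimensional closed subvariety of $M$, the total motivic Steenrod square of $[X]$ is
\[
c(T_M)\cdot s(X,X\times X)\in\Ch(X).
\]
\end{theorem}
\begin{proof}
The family $w(T_M)\St$ satisfies the three conditions by Theorem \ref{th:rational}. For (P2), write multiplication by $c$ as $s^*s_*$, where $s$ is the zero section of the line bundle.

Let $\Delta$ be the difference of two such families, and $\Delta_m$ its component lowering dimensions by $m$. By (P1) we have $\Delta_m=0$ for $m<0$. Arguing by induction, assume that $\Delta_j=0$ for all $j<m$. Then $\Delta_m$ commutes with first Chern classes by (P2). Let $X\subset M$ be integral, of dimension $d$ and codimension $n$, with smooth locus $X^\circ$. We need to prove that $\Delta_m[X]=0$ in $\Ch(X)$.

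Choose $r$ such that $p^r>m$, and put $T=\Gm^r$ and $B=\alpha_p^r\rtimes T$. Embed $B$ in some $\mathrm{GL}_a$, and let $E$ be the variety of $b\times a$ matrices of rank $a$, with $b$ large. The quotients $E/B$ and $E/T$ are homogeneous spaces under $\mathrm{GL}_b$, hence are varieties. For a $B$-variety $Y$, write $Y_B=(Y\times E)/B$ and $Y_T=(Y\times E)/T$. The composite of $q\colon J^rM\to M$ with the Frobenius morphism is affine and $B$-invariant. So $(J^rM)_B$ and $(J^rM)_T$ are varieties. They are smooth, and $g\colon(J^rM)_T\to(J^rM)_B$ is flat.

Let $W\subset J^rX$ be the scheme-theoretic closure of $J^rX^\circ$. It is $B$-invariant, and integral of dimension $p^rd$. By (P1) and (P3), the class $\Delta_m[W_B]$ vanishes on the smooth open subscheme $(J^rX^\circ)_B$. So it is a combination of classes of integral subvarieties $Z$, of codimension $m$ in $W_B$, which do not meet this open subscheme. The inverse image of such a $Z$ in $W\times E$ is $\alpha_p^r$-invariant and lies over $X-X^\circ$. It has pure dimension
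\[
p^rd-m+\dim E>p^r(d-1)+\dim E.
\]
By Lemma \ref{lemm:length}, its multiplicities are divisible by $p$. Since $W\times E\to W_T$ is smooth and surjective, the cycle $g^*[Z]$ is divisible by $p$. Therefore $\Delta_m[W_T]=g^*\Delta_m[W_B]=0$.

The morphism $((q^{-1}X)\times E)/T\to X\times E/T$ is flat, and its fibres are affine spaces. So it induces an isomorphism of Chow groups \cite[Theorem 52.13]{EKM}. Thus $[W_T]$ is the pull-back of a class $\beta$ such that $\Delta_m\beta=0$. As $b$ is large, we may view $\beta$ and $\Delta_m\beta$ in $\Ch(X)[t_1,\dots,t_r]$, where $\Delta_m$ acts on the coefficients. Restricting to the constant jets over $X^\circ$, we see that the component of $\beta$ in $\Ch_d(X)[t_1,\dots,t_r]$ is $\prod_{\chi\neq0}\chi^n\cdot[X]$, where $\chi$ runs over the nonzero linear forms. Hence $\prod_{\chi\neq0}\chi^n\cdot\Delta_m[X]=0$, and so $\Delta_m[X]=0$.
\end{proof}

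\end{document}
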